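\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{center}
{\Large\bf Real separation of variables for the\\[1mm]
Kovalevskaya--Chaplygin--Goryachev--Yehia gyrostat}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
Goryachev's case of the Kirchhoff equations remains integrable at zero area constant when a gyrostatic momentum and a linear potential are added. We construct a real separation of variables for this family, with any nonnegative coefficient of the singular term. On every level with a nonsingular spectral curve, the new variables oscillate in two disjoint intervals and satisfy Abel--Jacobi equations of genus two. They commute, and the phase variables are explicit algebraic functions of them. In particular, this settles the problem of a real algebraic separation for the Kovalevskaya--Yehia gyrostat at zero area constant.\par}

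\medskip
Keywords: Kirchhoff equations, Kovalevskaya gyrostat, real separation of variables

Mathematics Subject Classification: 70E17, 70E40, 70H20, 37J35

\tableofcontents

\section{Introduction}

Consider the Kirchhoff equations
\begin{equation}\label{kir}
\dot\bM=\bM\times\frac{\partial H}{\partial\bM}+\ba\times\frac{\partial H}{\partial\ba},\qquad
\dot\ba=\ba\times\frac{\partial H}{\partial\bM}
\end{equation}
on the symplectic leaf $\mP=\{\ba^2=1,\ \bM\cdot\ba=0\}$, with the Hamiltonian
\begin{equation}\label{ham}
H=\frac12(M_1^2+M_2^2)+M_3^2+\lambda M_3+a_1\alpha_1+a_2\alpha_2
+\frac12\Big[c(\alpha_1^2-\alpha_2^2)+\frac{b}{\alpha_3^2}\Big].
\end{equation}
For $b\neq0$ the points with $\alpha_3=0$ are removed. A term with $\alpha_1\alpha_2$ can be absorbed by turning the axes. The system has an additional integral of degree four in $\bM$ \cite{yeh87,yeh03,ts02}. For $\lambda=a_1=a_2=0$ it is the case of Goryachev \cite{gory}, which for $b=0$ becomes that of Chaplygin \cite{chap}. For $b=c=0$ it is the Kovalevskaya--Yehia gyrostat at zero area constant.

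P.\,E.~Ryabov \cite{ryab} gave a real separation of the Goryachev case, with algebraic formulas for all phase variables, and used it to describe the phase topology; see also \cite{nik}. Other real variables were found by A.\,V.~Tsiganov for the Goryachev case \cite{ts10a} and for the Kovalevskaya top on $\mP$ \cite{ts10b}. These works assume $\lambda=0$. For $\lambda\ne0$, V.\,B.~Kuznetsov \cite{kuz} separated the Kovalevskaya--Yehia gyrostat on $\mP$, and Tsiganov \cite{ts02,ts03} separated the whole family, but in complex variables. The search for real ones was proposed in \cite{ts10a}, and \cite[Section 2.2.3]{atlas} reports that the attempts to make the complex variables real had failed. In December 2026 Ryabov and S.\,S.~Nikolaenko \cite[Section 4]{rn} still list the real separation as open, even for $b=c=0$. They also single out a quintic which they expect to govern it.

Here we construct a real separation for all $\lambda,a_1,a_2,c$ and all $b\ge0$, leaving out only the elementary axisymmetric case $a_1=a_2=c=0$. The variables are the roots of the explicit quadratic \eqref{U}. Theorems \ref{t1} and \ref{t2} give the separated equations and the region of motion. Theorem \ref{t3} recovers the phase variables, and Theorem \ref{t4} separates the Hamilton--Jacobi equation. The polynomial under the radical is, up to scaling, the quintic of \cite{rn}. The results cover all levels on which it has simple roots; these levels fill an open subset of $\mP$ of full measure. Levels with multiple roots and the noncompact case $b<0$ are not treated.

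The matrix $Y$ below, its brackets and the spectral curve come from \cite{kt,ts02}. The description of a linear flow by a quadratic polynomial goes back to Jacobi; see \cite{mum}. The new step is to regard $Y$ as a vector of Minkowski space and to work in the orthogonal complement of a plane built from it. The signature of the metric then forces the separation variables to be real.

\section{Matrix parametrization of the integral manifolds}

A quarter turn of the axes changes the sign of $c$, so we may write $c=-\kappa^2$ with real $\kappa$. Put $a=a_1+\ri a_2$. From now on $b\ge0$ and $(a,\kappa)\neq(0,0)$. Let
\begin{gather}
x=\alpha_1+\ri\alpha_2,\qquad z=\alpha_3^2,\qquad w=M_1+\kappa\alpha_3+\ri M_2,\qquad m=M_3-\kappa\alpha_1,\notag\\
f(v)=(v-\lambda)^2-2m(v-\lambda)-|w|^2-b/z=v^2+f_1v+f_0,\label{fB}\\
B(v)=(v-\lambda)x-\alpha_3w=xv+B_0.\notag
\end{gather}
A bar, the Hermitian conjugation $*$, $\re$ and $\im$ act only on the coefficients of a polynomial. On $\mP$ we have $|x|^2+z=1$ and $\re(\bar xw)+m\alpha_3=0$, whence
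\[
zf+B\bar B=\Delta(v):=(v-\lambda)^2-b.
\]

Let $\{\psi,\varphi\}$ be the derivative of $\psi$ along \eqref{kir} with Hamiltonian $\varphi$. The shift of $\bM$ contained in $w$ and $m$ is a time map of the Hamiltonian $\alpha_2$, so it preserves the bracket. Differentiation gives, on $\mP$,
\begin{equation}\label{br}
\begin{gathered}
\{f(v),f(r)\}=\{B(v),B(r)\}=0,\qquad
\{f(v),B(r)\}=2\ri\,\frac{B(r)f(v)-B(v)f(r)}{r-v},\\
\{\bar B(v),B(r)\}=2\ri z\,\frac{f(r)-f(v)}{r-v},\qquad
\{B(v),z\}=2\ri zx,\qquad \{f(v),z\}=2\ri\alpha_3(x\bar w-\bar xw).
\end{gathered}
\end{equation}
Introduce the matrices
\[
Y(v)=\begin{pmatrix}f&B\\ \bar B&-z\end{pmatrix},\qquad
G(v)=\begin{pmatrix}1&0\\ v&-2(\kappa v+a)\end{pmatrix},\qquad
X(v)=GYG^*=\begin{pmatrix}f&g\\ \bar g&n\end{pmatrix}.
\]
Thus
\[
g=vf-2(\kappa v+\bar a)B,\qquad n=v^2f-4v\re[(\kappa v+\bar a)B]-4|\kappa v+a|^2z.
\]
Relations \eqref{br} say that for any constant matrix $C$
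\begin{equation}\label{skl}
\{Y(v),\tr CY(r)\}=\frac{2\ri}{r-v}\,[Y(r)CY(v)-Y(v)CY(r)].
\end{equation}

Denote by $Z^\vee$ the adjugate of a $2\times2$ matrix $Z$. Put $q(Z)=-\det Z$ and $\sk Z{Z'}=-\frac12\tr ZZ'^\vee$. This form has signature $(3,1)$ on Hermitian matrices, and
\begin{equation}\label{cl}
ZZ'^\vee+Z'Z^\vee=Z^\vee Z'+Z'^\vee Z=-2\sk Z{Z'}I .
\end{equation}
Set $s=v^2$ and split $X$ and $q(X)$ into even and odd parts:
\[
X(v)=X_0(s)+vX_1(s),\qquad q(X)=4|\kappa v+a|^2\Delta(v)=R_0(s)+vR_1(s).
\]
The polynomials $R_0,R_1$ depend only on the parameters and have degrees at most $2$ and $1$. The entries on and above the diagonal are
\begin{gather*}
X_0=\begin{pmatrix}s+f_0&(f_1-2\kappa x)s-2\bar aB_0\\ \cdot&s^2+O(s)\end{pmatrix},\\
X_1=\begin{pmatrix}f_1&s+f_0-2\kappa B_0-2\bar ax\\ \cdot&(f_1-4\kappa\alpha_1)s-4\re(\bar aB_0)-8\kappa a_1z\end{pmatrix}.
\end{gather*}
Substituting \eqref{fB}, we obtain
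\begin{gather}
F(s):=q(X_1)=s^2-(4H+2\lambda^2-2\kappa^2)s+K,\label{F}\\
K=|f_0-2\kappa B_0-2\bar ax|^2+4f_1[\re(\bar aB_0)+2\kappa a_1z].\notag
\end{gather}
The other scalar products are $\sk{X_0}{X_1}=R_1/2$ and $q(X_0)=\Phi:=R_0-sF$. So the Gram determinant of $X_0,X_1$ equals $-P$, where
\begin{equation}\label{P}
P(s)=sF^2-R_0F+\tfrac14R_1^2
\end{equation}
is a monic quintic. We also have
\begin{equation}\label{P2}
4sP=(R_0-2sF)^2-(R_0^2-sR_1^2)=\sk{X(v)}{X(-v)}^2-q(X(v))\,q(X(-v)).
\end{equation}
Finally, let $T(s)=X_0X_1^\vee+\frac12R_1I$. Then
\begin{equation}\label{T}
\tr T=0,\quad T^2=PI,\quad T_{12}=-s^2+O(s),\quad \deg T_{11}\le2,\quad\deg T_{21}\le3.
\end{equation}

\begin{lemma}\label{lax}
Let $\sigma>0$ be a constant with $\kappa^2\sigma\ne a^2$. Then for $j=0,1$
\begin{equation}\label{Q}
\{X_j(s),F(\sigma)\}=QX_j+X_jQ^*,\qquad
Q=-\frac{2\ri\,T(\sigma)}{\sigma-s}+\begin{pmatrix}0&0\\ \beta&0\end{pmatrix},
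\end{equation}
where $\beta$ does not depend on $s$.
\end{lemma}

\begin{proof}
Let $\sigma=r^2$ and $\varphi=\sk{X(r)}{X(-r)}=R_0(\sigma)-2\sigma F(\sigma)$. Then
\[
d\varphi=-\tfrac12\sum_\pm\tr C_\pm\,dY(\pm r),\qquad C_\pm=G(\pm r)^*X(\mp r)^\vee G(\pm r).
\]
By \eqref{cl}, $Y(\pm r)C_\pm=G(\pm r)^{-1}[-\varphi I\mp2rT(\sigma)]G(\pm r)$. The scalar part cancels in \eqref{skl}. Hence $\{X(v),F(\sigma)\}=QX+XQ^*$ with
\[
Q=-\frac{\ri}{\sigma}\sum_\pm\frac{r}{r\mp v}\,S_\pm T(\sigma)S_\pm^{-1},\qquad S_\pm=G(v)G(\pm r)^{-1}.
\]
For $\kappa\neq0$ we have $S_\pm=S\diag(1,d_\pm)S^{-1}$, where $S=\left(\begin{smallmatrix}1&0\\-a/\kappa&1\end{smallmatrix}\right)$ and $d_\pm=(a+\kappa v)/(a\pm\kappa r)$. Moreover,
\[
\sum_\pm\frac r{r\mp v}=\sum_\pm\frac{r\,d_\pm^{-1}}{r\mp v}=\frac{2\sigma}{\sigma-s},\qquad
\sum_\pm\frac{r\,d_\pm}{r\mp v}=\frac{2\sigma}{\sigma-s}+\frac{2\sigma\kappa^2}{a^2-\kappa^2\sigma}.
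\]
So $Q$ has the stated form, with
\[
\beta=-2\ri\,\frac{\kappa^2T_{21}(\sigma)+2a\kappa T_{11}(\sigma)-a^2T_{12}(\sigma)}{a^2-\kappa^2\sigma}.
\]
The case $\kappa=0$ follows by continuity. Since $Q$ is even in $v$, the equation holds for $X_0$ and $X_1$ separately.
\end{proof}

As $\tr Q=0$, the flows \eqref{Q} preserve $F(s)$, so $\{H,K\}=0$. The integral manifolds $J_{h,k}=\{H=h,\ K=k\}$ are compact because $b\geq0$. We call $J_{h,k}$ \emph{simple} if it is nonempty and $P$ has no multiple roots.

Almost every point of $\mP$ lies on a simple level. Indeed, $H$ and $K$ are independent, since their leading terms in $\bM$ are $\frac12(M_1^2+M_2^2)+M_3^2$ and $(M_1^2+M_2^2)^2$. Suppose that $P$ has a multiple root $s_0(h,k)$ for all $h,k$; on some open set it can be chosen analytic. Differentiating $P(s_0)=0$ in $k$ gives $2s_0F(s_0)=R_0(s_0)$. By \eqref{P2}, $s_0$ is then a root of the fixed nonzero polynomial $R_0^2-sR_1^2$, so it is constant. The identity $P(s_0)\equiv0$ forces $s_0=R_0(0)=R_1(0)=0$. But then $P'(0)=k^2-R_0'(0)k\not\equiv0$, a contradiction.

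Fix a point of a simple level. Since $T^2=PI$, we have $T(s)\neq0$ for all complex $s$. Therefore $X_0(s),X_1(s)$ always span a plane $\Pi(s)$. Let $E(s)$ be its orthogonal complement. If $s$ is real and $P(s)>0$, then $\Pi(s)$ has signature $(1,1)$, so \emph{$E(s)$ is positive definite}.

By a \emph{section} we mean a matrix $Z(s)=Z^*(s)$, rational in $s$ and orthogonal to $X_0$ and $X_1$. The operator
\[
\Theta Z=\tfrac{\ri}2(TZ-ZT^*)
\]
is skew because $\tr T=0$. It annihilates $\Pi$, because $TX_0=\Phi X_1-\frac12R_1X_0$ and $TX_1=\frac12R_1X_1-FX_0$ are Hermitian. For a section $Z$, \eqref{cl} gives $X_0X_1^\vee Z=ZX_0^\vee X_1$, that is, $TZ=-ZT^*$. So $\Theta Z=\ri TZ$ is again a section, and
\[
\sk Z{\Theta Z}=0,\qquad \Theta^2Z=-PZ,\qquad q(\Theta Z)=Pq(Z),\qquad Z(\Theta Z)^\vee=\ri q(Z)T.
\]
If $Z\ne0$, then $q(Z)\not\equiv0$, and $Z,\Theta Z$ form an orthogonal basis of the sections over $\mathbb R(s)$. Expanding another section $Z'$ in this basis, we get
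\begin{equation}\label{mu}
ZZ'^\vee=-\sk Z{Z'}I+\ri\mu T,\qquad \sk{\Theta Z}{Z'}=\mu P,\qquad \ri\mu T_{12}=Z_{12}Z'_{11}-Z_{11}Z'_{12}
\end{equation}
with a real rational function $\mu=\mu(Z,Z')$. Since $T$ has no zeros, $\mu$ is regular wherever $Z$ and $Z'$ are, and it vanishes where they are proportional.

Decomposing an arbitrary matrix $A$ along $Z$, $\Theta Z$ and $\Pi$ gives
\begin{equation}\label{pyth}
\sk{\Theta Z}A^2+P\sk ZA^2=q(Z)\big[Pq(A)+F\sk A{X_0}^2-R_1\sk A{X_0}\sk A{X_1}+\Phi\sk A{X_1}^2\big].
\end{equation}
Let $e_1,\dots,e_5$ be the roots of $P$. Choose constants $\xi_j,\eta_j$ and matrices $\nu_j$ by
\begin{equation}\label{nu}
\xi_j^2=F(e_j),\quad \eta_j^2=\Phi(e_j),\quad 2\xi_j\eta_j=R_1(e_j),\qquad \nu_j=\xi_jX_0(e_j)-\eta_jX_1(e_j).
\end{equation}
As $e_j$ is simple, $(\xi_j,\eta_j)\ne(0,0)$, and $\nu_j$ spans the line $\Pi(e_j)\cap E(e_j)$. If $e_j$ is real, both planes are degenerate planes of Minkowski space, hence positive semidefinite. In that case $\xi_j,\eta_j$ are real, and every real null vector of $E(e_j)$ is a multiple of $\nu_j$.

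At $s=e_j$ the square bracket in \eqref{pyth} equals $\sk A{\nu_j}^2$. Hence there are linear forms $c_j$ on the polynomial sections such that
\begin{equation}\label{cj}
(\Theta Z)(e_j)=c_j(Z)\,\nu_j,\qquad c_j(Z)\,c_j(Z')=\sk Z{Z'}(e_j).
\end{equation}

\section{Real separation of variables}

The variables will move on two different ovals of the real curve $y^2=-P(s)$. We first show that two ovals exist.

\begin{lemma}\label{gap}
At every point of $\mP$, the polynomial $P$ has at least two real roots, counted with multiplicity, in $[s_+,\infty)$, where $s_+=(|\lambda|+\sqrt b)^2$.
\end{lemma}

\begin{proof}
The assertion survives limits in the parameters and the point. So we may assume that $b>0$, $a_2\neq0$ and $R_0(s_+)\ne2s_+F(s_+)$. Then $G(v)$ is invertible for real $v$, and $P(s_+)>0$ by \eqref{P2}. It suffices to find $s\ge s_+$ with $P(s)\le0$.

Let $\lambda\ge0$ and $v\ge v_+=\lambda+\sqrt b$. (For $\lambda<0$ use the ray $v\le\lambda-\sqrt b$ in the same way.) Then $\Delta(-v)\ge0$. The vector
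\[
\mathbf p=\big(z,\ \bar B(-v)+\sqrt{\Delta(-v)}\,\big)^{T}
\]
satisfies $\mathbf p^*Y(-v)\mathbf p=z\,[\Delta(-v)-|\mathrm p_2-\bar B(-v)|^2]=0$. Define $\zeta\neq0$ by $G(-v)^*\zeta=\mathbf p$. Then $\zeta^*X(-v)\zeta=0$ and
\[
G(v)^*\zeta=\big(z+2v\zeta_2,\ -2(\kappa v+\bar a)\zeta_2\big)^T,\qquad \zeta_2=\frac{\mathrm p_2}{2(\kappa v-\bar a)}.
\]
As $v\to\infty$, we have $\mathrm p_2=(1-\bar x)v+O(1)$ with $|x|<1$. So $|v\zeta_2|\to\infty$, and the ratio of the second component of $G(v)^*\zeta$ to the first stays bounded. Since $Y(v)=\diag(v^2,0)+O(v)$, it follows that $\zeta^*X(v)\zeta>0$ for large $v$.

On the other hand, $Y(v_+)$ has determinant zero and the diagonal entry $-z<0$. So $\zeta^*X(v)\zeta\le0$ at $v=v_+$. Hence $\zeta^*X(v)\zeta=\zeta^*X(-v)\zeta=0$ for some $v\ge v_+$. On the Hermitian matrices with $\zeta^*Z\zeta=0$ the form $q$ is nonnegative. The Cauchy--Schwarz inequality and \eqref{P2} now give $P(v^2)\le0$.
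\end{proof}

Thus on a simple level $P$ has three or five real roots. Denote the smallest by $e_-$ and the two largest by $e'<e$. Number the roots so that $e=e_5$, and put $\nu=\nu_5$. Let
\[
\Omega_1=\begin{pmatrix}1&-2\kappa\alpha_1\\-2\kappa\alpha_1&-s\end{pmatrix},\qquad
\Omega_2=\begin{pmatrix}0&\ri\\-\ri&0\end{pmatrix},\qquad
\Omega_3=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Put $\chi_0=\sk\nu{X(v)}/(s-e)$ and $\chi_j=\sk{\Omega_j}{X(v)}$ for $j=1,2,3$, that is,
\[
\chi_1=\tfrac12(sf-n)-2\kappa\alpha_1\re g,\qquad \chi_2=\im g,\qquad \chi_3=-\tfrac12f.
\]
All four are real polynomials in $v$ of degree at most two. For $\chi_0$ this holds because $\nu\in E(e)$; in $\chi_1$ and $\chi_2$ the higher terms cancel. Let $\omega_0,\dots,\omega_3$ be the signed $3\times3$ minors of the $3\times4$ matrix of their coefficients, so that
\begin{equation}\label{om}
\omega_0\chi_0+\omega_1\chi_1+\omega_2\chi_2+\omega_3\chi_3=0.
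\end{equation}
Then
\[
N=\omega_0\nu+(s-e)\Omega,\qquad \Omega=\omega_1\Omega_1+\omega_2\Omega_2+\omega_3\Omega_3,
\]
is a section, with $\deg N_{11},\deg N_{12}\le1$ and $\deg N_{22}\le2$. The separation variables $u_1,u_2$ are the roots of
\begin{equation}\label{U}
U(s)=\frac{q(N)}{s-e}=2\omega_0\sk\nu\Omega+(s-e)\big(\omega_1^2s+4\kappa^2\alpha_1^2\omega_1^2+\omega_2^2-\omega_1\omega_3\big).
\end{equation}
When $\omega_1=0$ we put $u_1=-\infty$.

\begin{lemma}\label{real}
The minors $\omega_j$ never vanish simultaneously. The roots of $U$ are real, and
\begin{equation}\label{rect}
u_1\in[-\infty,e_-],\qquad u_2\in[e',e].
\end{equation}
Moreover, $U(s)>0$ for $s>e$, and $U(e)=P'(e)\,\omega_0^2$.
\end{lemma}

\begin{proof}
First build $N$ and $U$ from an arbitrary nonzero real solution of \eqref{om}; then $N\neq0$. Where $P(s)>0$, we have $q(N(s))\ge0$, with equality only if $N(s)=0$. So $U\not\equiv0$. Also $U\ge0$ on $(e,\infty)$, and $U\le0$ on those intervals to the left of $e$ where $P>0$. Such intervals exist by Lemma \ref{gap}. Thus $U$ takes both signs and cannot have a double root. Consequently $N(s)\ne0$ for real $s\ne e$, and the inequalities for $U$ are strict.

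In particular, $U$ is negative just to the left of $e'$ and just to the right of $e_-$, and positive to the right of $e$. Its coefficient of $s^2$ is $\omega_1^2\geq0$. This gives \eqref{rect}.

Suppose that \eqref{om} has two independent solutions, with sections $N,N'$. By \eqref{T} and the last formula in \eqref{mu}, the polynomial $\mu(N,N')$ is constant. It vanishes at $e$, so $N(s)$ and $N'(s)$ are proportional for every $s$. Some nontrivial real combination of them then vanishes at $s=e+1$, which was excluded above. So the coefficient matrix has rank three.

Finally, take $Z=N$ in \eqref{pyth}, divide by $s-e$ and let $s\to e$. Since $(\Theta N)(e)=0$, we get $P'(e)\omega_0^2\sk\nu A^2=U(e)\sk\nu A^2$ for all $A$.
\end{proof}

If $u_i$ is finite and $P(u_i)\ne0$, then $N(u_i)$ is a nonzero null vector of the nondegenerate plane $E(u_i)$. A skew operator preserves such a direction, so there is a real $y_i$ with
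\begin{equation}\label{y}
(\Theta N)(u_i)=y_iN(u_i),\qquad y_i^2=-P(u_i).
\end{equation}
If $P(u_i)=0$, put $y_i=0$. We call a point of $J_{h,k}$ a \emph{turning point} if $u_1=-\infty$ or $y_1y_2=0$.

We now derive the equations of motion. Fix $\sigma>e$ with $\kappa^2\sigma\ne a^2$, and write
\[
D=\{\,\cdot\,,F(\sigma)\},\qquad \nabla Z=DZ-QZ-ZQ^*.
\]
Then $D\sk Z{Z'}=\sk{\nabla Z}{Z'}+\sk Z{\nabla Z'}$. By Lemma \ref{lax}, $\nabla X_0=\nabla X_1=0$, and so $\nabla\nu_j=0$ at $s=e_j$. Hence $\nabla N$ is a section. The function $\mu=\mu(N,\nabla N)$ has three properties.
\begin{itemize}
\item Its only finite pole is a simple one at $s=\sigma$. There $\nabla N=4\Theta N/(\sigma-s)+O(1)$, so $\mu=4q(N(\sigma))/(\sigma-s)+O(1)$.
\item It is bounded at infinity. Indeed, $(\nabla N)_{11}$ and $(\nabla N)_{12}$ are $O(s)$ by \eqref{Q}, and the last formula in \eqref{mu} applies.
\item It vanishes at $e$, because $N(e)=\omega_0\nu$ and $(\nabla N)(e)=(D\omega_0)\nu$.
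\end{itemize}
These properties determine it:
\begin{equation}\label{muf}
\mu=4U(\sigma)\,\frac{s-e}{\sigma-s}.
\end{equation}
Away from turning points, \eqref{y} and the second formula in \eqref{mu} give $\sk N{\nabla N}=-\mu y_i$ at $s=u_i$. Since $(s-e)DU=2\sk N{\nabla N}$, we obtain
\[
(DU)(u_i)=-\frac{8y_iU(\sigma)}{\sigma-u_i}.
\]
Substituting $U=\omega_1^2(s-u_1)(s-u_2)$ yields
\begin{equation}\label{flow}
\{u_i,F(\sigma)\}=\frac{8y_i(\sigma-u_j)}{u_i-u_j},\qquad \{i,j\}=\{1,2\}.
\end{equation}
Both sides are linear in $\sigma$, so this holds for every $\sigma$. Comparing coefficients with the help of \eqref{F}, we arrive at the main result.

\begin{theorem}\label{t1}
Let $b\ge0$ and $(a,\kappa)\neq(0,0)$. On every simple level, the roots $u_1,u_2$ of \eqref{U} are real and lie in the disjoint intervals \eqref{rect}. Away from turning points, equations \eqref{kir}, \eqref{ham} imply
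\begin{equation}\label{sep}
(u_1-u_2)\,\dot u_1=-2y_1,\qquad (u_2-u_1)\,\dot u_2=-2y_2,\qquad y_i=\pm\sqrt{-P(u_i)},
\end{equation}
where $P$ is given by \eqref{P} and the signs by \eqref{y}.
\end{theorem}

One interval is unbounded, as in Kovalevskaya's solution. The substitution $u\mapsto1/(u_*-u)$ with any constant $u_*>e$ makes both intervals bounded.

\section{Accessible region and Liouville tori}

Let $O_1$ and $O_2$ be the ovals of the compact curve $y^2=-P(s)$ over the two intervals \eqref{rect}. The oval $O_1$ contains the point at infinity. By Lemma \ref{real} and \eqref{y}, the map
\[
\pi:J_{h,k}\to O_1\times O_2,\qquad \pi=\big((u_1,y_1),(u_2,y_2)\big),
\]
is continuous. We must show that a variable cannot stay at an end of its interval.

Consider a trajectory of the flow $D$. It is analytic in time. So its turning points are isolated, unless one of the following holds identically: $U(e_j)=0$ for a real $e_j\neq e$; $\omega_0=0$; $\omega_1=0$. Each of these contradicts \eqref{muf}, where $U(\sigma)>0$.
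\begin{itemize}
\item If $U(e_j)\equiv0$, then $N(e_j)$ is a multiple of $\nu_j$ at all times. So is $(\nabla N)(e_j)$, and hence $\mu(e_j)=0$.
\item If $\omega_0\equiv0$, then $N$ and $\nabla N$ both vanish at $e$, and $\mu$ has a double zero there.
\item If $\omega_1\equiv0$, then $N_{11}$ and $(\nabla N)_{11}$ are bounded as $s\to\infty$, and $\mu(\infty)=0$ by \eqref{mu}.
\end{itemize}

The closed forms
\[
\theta_0=\frac{du_1}{y_1}+\frac{du_2}{y_2},\qquad \theta_1=\frac{u_1\,du_1}{y_1}+\frac{u_2\,du_2}{y_2}
\]
are smooth on $O_1\times O_2$. They are independent at every point, since $u_1\ne u_2$. Their primitives are therefore local coordinates, and translations in these coordinates define a transitive, locally free action of $\mathbb R^2$.

Equation \eqref{flow} says that $\theta_0=8\,d\tau$ and $\theta_1=8\sigma\,d\tau$ along the flow $D$ with time $\tau$. By continuity, the motion in these coordinates remains uniform across the isolated turning points. Two values of $\sigma$ generate the joint flow of $H$ and $K$. So $\pi$ is equivariant, and the joint flow is locally free on the compact set $J_{h,k}$. This proves the following theorem.

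\begin{theorem}\label{t2}
Every simple level is regular. The map $\pi$ is a finite covering on each of its Liouville tori, so each torus projects onto the whole rectangle \eqref{rect}. If $t$ and $t_K$ are the times of the flows of $H$ and $K$, then
\begin{equation}\label{AJ}
\frac{du_1}{y_1}+\frac{du_2}{y_2}=8\,dt_K,\qquad \frac{u_1\,du_1}{y_1}+\frac{u_2\,du_2}{y_2}=-2\,dt
\end{equation}
on the entire level.
\end{theorem}

\section{Expressions for the phase variables}

Take a point that is not a turning point, and rescale $N$ so that $U=(s-u_1)(s-u_2)$. Let $V(s)$ be the polynomial of degree at most one with $V(u_i)=y_i/(u_i-e)$. By \eqref{y} and $(\Theta N)(e)=0$, the section
\[
\widetilde N=\frac1U\Big(VN-\frac{\Theta N}{s-e}\Big)
\]
is a polynomial. By \eqref{T}, the entries of $\Theta N$ have degree at most four, so those of $\widetilde N$ have degree at most one. Also $\sk N{\widetilde N}=(s-e)V$ and $q(\widetilde N)(e)=P'(e)/U(e)$. According to \eqref{cj}, the numbers $\rho_j=c_j(N)$ and $\tilde\rho_j=c_j(\widetilde N)$ are
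\begin{equation}\label{rho}
\begin{aligned}
\rho_j&=\sqrt{(e_j-e)(e_j-u_1)(e_j-u_2)},&\qquad \tilde\rho_j&=\frac{(e_j-e)V(e_j)}{\rho_j}\qquad(j\le4),\\
\rho_5&=0,&\tilde\rho_5&=\sqrt{\frac{P'(e)}{(e-u_1)(e-u_2)}},
\end{aligned}
\end{equation}
for suitable branches of the roots. The branches vary continuously with the point.

For $Z=N$ and $Z=\widetilde N$, the polynomial $(\Theta Z)_{11}=\ri(T_{11}Z_{11}+T_{12}Z_{21})$ has degree at most three. So the residues of $(\Theta Z)_{11}/P$ sum to zero. Using \eqref{nu} and \eqref{cj}, we obtain two linear equations for $f_0$ and $f_1$:
\begin{equation}\label{lin}
\sum_{j=1}^5\frac{\rho_j\,[\xi_j(e_j+f_0)-\eta_jf_1]}{P'(e_j)}=0,\qquad
\sum_{j=1}^5\frac{\tilde\rho_j\,[\xi_j(e_j+f_0)-\eta_jf_1]}{P'(e_j)}=0.
\end{equation}

\begin{lemma}
The determinant of \eqref{lin} is nonzero.
\end{lemma}

\begin{proof}
Give $\mathbb C^5$ the nondegenerate quadratic form $\sum_j d_j^2/P'(e_j)$. The scalar products of $N$ and $\widetilde N$ have degree at most three. By \eqref{cj}, the independent vectors $\rho,\tilde\rho$ therefore span an isotropic plane.

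Let $(\varphi_0,\varphi_1)$ solve the homogeneous system, and put $d_j=\xi_j\varphi_0-\eta_j\varphi_1$. The vector $d$ is orthogonal to this plane. It is also isotropic, since $F,R_1,\Phi$ have degree at most three. Isotropic subspaces of $\mathbb C^5$ have dimension at most two, so $d_j=c_j(Z)$ for a complex linear combination $Z$ of $N$ and $\widetilde N$.

The matrix
\[
W=\varphi_0\big(FX_0-\tfrac12R_1X_1\big)-\varphi_1\big(\tfrac12R_1X_0-\Phi X_1\big)
\]
satisfies $W(e_j)=d_j\nu_j=(\Theta Z)(e_j)$ for all five roots. Both $W$ and $\Theta Z$ have entries of degree at most four, so $W=\Theta Z$. Hence $0=\sk W{X_i}=-\varphi_iP$ for $i=0,1$.
\end{proof}

Cramer's rule thus gives $f_0,f_1$ as algebraic functions of $u_1,u_2$. By \eqref{sep}, their time derivatives are algebraic functions of $u_1,u_2$ as well. To recover the other variables, put
\begin{equation}\label{ell}
\ell_1=2(\kappa f_1-\bar a)x-2\kappa B_0,\qquad \ell_0=2\kappa f_0x-2\bar aB_0.
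\end{equation}
In the variables \eqref{fB}, equations \eqref{kir} on $\mP$ read
\[
\dot x=\ri[(f_1-2\kappa\alpha_1)x-B_0-\kappa z],\qquad \dot B_0=\ri[f_0x-2\kappa\alpha_1B_0-az],\qquad \dot f_j=-\im\ell_j .
\]
It follows that
\[
\dot\ell_1=2\kappa\dot f_1x+\ri[(f_1-2\kappa\alpha_1)\ell_1-\ell_0+2\kappa z(2a_1-\kappa f_1)].
\]
Take the imaginary part, and use the identity $\re(\bar x\ell_1)=2(\kappa f_1-a_1)(1-z)+\kappa(2\lambda+zf_1)$, valid on $\mP$. This determines $\re\ell_0$. The coefficient of $s$ in $q(X_1)$ is $2f_0+2\re\ell_1-f_1^2$, which determines $\re\ell_1$ by \eqref{F}. The result is
\begin{equation}\label{ell2}
\begin{aligned}
\ell_1&=\tfrac12f_1^2-f_0-2h-\lambda^2+\kappa^2-\ri\dot f_1,\\
\ell_0&=\ddot f_1+f_1(\re\ell_1-4\kappa^2)+4\kappa(a_1-\kappa\lambda)-\ri\dot f_0.
\end{aligned}
\end{equation}

As a linear system for $x$ and $B_0$, \eqref{ell} has determinant $4\delta$, where $\delta=\bar a^2-\kappa\bar af_1+\kappa^2f_0$. We claim that $\delta\ne0$. This is clear for $\kappa=0$. Otherwise $\delta=\kappa^2f(v_0)$ with $v_0=-\bar a/\kappa$. The roots of $f$ are real, because $f(\lambda)\le0$. So $\delta=0$ would imply that $a$ is real and $X(v_0)=0$. This contradicts the independence of $X_0$ and $X_1$. Solving \eqref{ell} and returning to \eqref{fB}, we obtain the following.

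\begin{theorem}\label{t3}
On a simple level, at every point with $\alpha_3\neq0$ that is not a turning point,
\begin{gather*}
\alpha_1+\ri\alpha_2=\frac{\kappa\ell_0-\bar a\ell_1}{2\delta},\qquad
\alpha_3=\pm\sqrt{1-\alpha_1^2-\alpha_2^2},\qquad M_3=\kappa\alpha_1-\lambda-\frac{f_1}2,\\
M_1+\ri M_2=\frac{\kappa f_0\ell_1-(\kappa f_1-\bar a)\ell_0}{2\delta\alpha_3}-\frac{\lambda(\alpha_1+\ri\alpha_2)}{\alpha_3}-\kappa\alpha_3 .
\end{gather*}
Here $f_0,f_1$ are the unique solution of \eqref{lin}, and $\ell_0,\ell_1$ are given by \eqref{ell2}, with derivatives taken along \eqref{sep}.
\end{theorem}

These points are dense in each torus, so the formulas determine the motion everywhere by continuity. For the turning points this follows from Theorem \ref{t2}. If $\alpha_3$ vanished on an open piece of a torus, that piece would lie in the surface $\alpha_3=M_1=M_2=0$. This is impossible, because the surface is symplectic and the torus is Lagrangian.

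\section{Canonical variables and special cases}

It remains to show that $\{u_1,u_2\}=0$. Assume first that $b>0$ and $a_2\ne0$. Near a point of a simple level that is not a turning point, define
\[
t=-\frac12\sum_{i}\int^{u_i}\frac{u\,du}{y},\qquad t_K=\frac18\sum_{i}\int^{u_i}\frac{du}{y}.
\]
The integrals run along the ovals, from infinity for $i=1$ and from $(e,0)$ for $i=2$, and pass no other branch point. Move each point back along the flows of $H$ and $K$ for the times $t$ and $t_K$. By \eqref{AJ}, this gives a smooth surface $\Sigma$, parametrized by $(h,k)$, on which $u_1=-\infty$ and $u_2=e$. By Lemma \ref{real}, $\omega_0=\omega_1=0$ on $\Sigma$. Then \eqref{om} shows that $\im g$ is a multiple of $f$. So at the roots $v_1<\lambda<v_2$ of $f$,
\begin{equation}\label{sig}
\im[(\kappa v_i+\bar a)B(v_i)]=0\quad\text{on }\Sigma.
\end{equation}

We claim that $\Sigma$ is Lagrangian. Following Sklyanin's method \cite{skl}, we deduce from \eqref{br} that
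\[
\{v_1,v_2\}=\{B(v_1),B(v_2)\}=0,\qquad \{v_i,B(v_j)\}=2\ri\,\delta_{ij}B(v_j).
\]
Also $|B(v_i)|^2=\Delta(v_i)$. Hence $v_i$ and $\frac12\arg B(v_i)$ are Darboux coordinates where $B(v_1)B(v_2)\ne0$. On that part of $\Sigma$, \eqref{sig} makes $\arg B(v_i)$ locally a function of $v_i$, so the symplectic form vanishes.

On the rest of $\Sigma$, one of the $v_i$ is a root of $\Delta$. By \eqref{sig}, the other one then determines $f$ and $B$, and thus the point, up to finitely many choices. This set has dimension at most one. So the form vanishes on all of $\Sigma$.

Flow times measured from a Lagrangian section are conjugate to the integrals. The symplectic form is therefore $\pm(dt\wedge dH+dt_K\wedge dK)$. At fixed $u$, the quantity $y$ depends on $h,k$ only through $F(u)$, so $\partial_hy^{-1}=-4u\,\partial_ky^{-1}$. We may differentiate $t$ and $t_K$ under the integral sign. Indeed, the integrals from infinity converge together with their derivatives, and each integral from $e$ is half an integral along a fixed contour around $e$. Hence $\partial_kt=\partial_ht_K$ at fixed $u_1,u_2$.

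Thus the common level surfaces of $u_1,u_2$ are Lagrangian, that is, $\{u_1,u_2\}=0$. The functions $u_i$ depend analytically on the point and on the parameters. So the equality extends by continuity to $b=0$ and to $a_2=0$.

Where $R_0^2(u_i)\ne u_iR_1^2(u_i)$, choose a local branch of
\begin{equation}\label{p}
p_i=\frac1{8\sqrt{u_i}}\arctan\frac{2\sqrt{u_i}\,y_i}{R_0(u_i)-2u_iF(u_i)}.
\end{equation}
By \eqref{P2}, it can be taken real for either sign of $u_i$. It is a function of $u_i$ and $F(u_i)$, and \eqref{P2} gives $\partial p_i/\partial F=1/(8y_i)$. By \eqref{flow}, $\{u_j,F(\sigma)\}=8y_i\delta_{ij}$ at $\sigma=u_i$. Together with $\{u_1,u_2\}=\{H,K\}=0$, this yields $\{u_j,p_i\}=\delta_{ij}$ and $\{p_1,p_2\}=0$.

\begin{theorem}\label{t4}
On the union of the simple levels, away from turning points and from the finitely many values of $u_i$ excluded in \eqref{p}, the functions $u_1,u_2,p_1,p_2$ are real local Darboux coordinates. They satisfy the separated relations
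\[
R_0(u_i)-2u_i\big[u_i^2-(4H+2\lambda^2-2\kappa^2)u_i+K\big]=\pm\sqrt{R_0^2(u_i)-u_iR_1^2(u_i)}\;\cos\big(8\sqrt{u_i}\,p_i\big).
\]
For $u_i<0$ the cosine is hyperbolic.
\end{theorem}

For the Kovalevskaya--Yehia gyrostat, take $\kappa=b=0$ and $a>0$. Then
\[
P=(F-4a^2)(sF-4a^2\lambda^2),
\]
which is polynomial (4.5) of \cite{rn} after rescaling. By Lemma \ref{gap}, $e>\lambda^2$. If $e$ were a root of the cubic factor, we would have $F(e)<4a^2$, and the quadratic factor would have a larger root. So
\[
e=2h+\lambda^2+\sqrt{(2h+\lambda^2)^2-k+4a^2},\qquad \nu=2a\,[X_0(e)+\lambda X_1(e)].
\]
In this case $u_1,u_2$ are expressed through the phase variables by square roots alone.

For the Goryachev case, take $a=\lambda=0$ and $\kappa=1$. Then $P=sF\,[F-4(s-b)]$. This gives a real separation in variables different from those of \cite{ryab}.

The assumption $b\ge0$ cannot be dropped from this construction. For $a=\kappa=0$ one has $P=s\,[f(v)f(-v)]^2$. If $b<0$ and $\lambda\ne0$, then at the point $\bM=0$, $\ba=(0,0,1)$ the nonzero roots of $P$ are the nonreal numbers $(\lambda\pm\ri\sqrt{-b})^2$. They stay nonreal for small $a,\kappa$. The curve $y^2=-P$ then has only one oval, and a real separation of the type above would need a different curve.

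\end{document}
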